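\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\title{The exact modulus of continuity in the inverse obstacle problem for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a zero temperature obstacle of class $C^s$, $s>1$, can be identified from one pair of lateral Cauchy data known with error $\eps$ on a part of the boundary. For a fixed obstacle the worst-case error is exactly of order $|\log\eps|^{-s}$, for the heat equation as well as for the Laplace equation, and further measurements do not improve it. If the initial temperature is unknown, the same rate holds up to a finite ambiguity, which disappears unless the temperature is analytic in time. For a moving obstacle and a non negative temperature, the rate is $|\log\eps|^{-s}$ except in a final time window of length of order $|\log\eps|^{-1}$, where it drops to $|\log\eps|^{-s/2}$.
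\end{abstract}

\section{Introduction}
This article is concerned with the stability of the following problem of thermal imaging. A body $D\subset\R^d$, $d\geq2$, contains an unknown obstacle $O$ kept at zero temperature, and the heat equation holds in $\Omega=D\setminus\overline O$. The temperature and the heat flux are recorded on a part $\Gamma$ of $\partial D$ for $0<t<T$, and one looks for $O$. Bourgeois and Dard\'e \cite{BD} solve this problem numerically with their ``exterior approach'' and leave two questions open. Is the obstacle unique when the initial temperature is known but not zero? And, since their reconstructions are somewhat poorer than in the stationary case, is the problem intrinsically more ill-posed for the heat equation than for the Laplace equation?

The second question calls for matching upper and lower bounds for both problems. Upper bounds $C|\log\eps|^{-\eta}$ for the distance between two obstacles with $\eps$-close data were proved by Alessandrini, Beretta, Rosset and Vessella \cite{ABRV} for elliptic equations and by Canuto, Rosset and Vessella \cite{CRV} for parabolic equations. Moving boundaries are treated in \cite{DRV,V}. These works allow variable coefficients, but they only give the existence of some exponent $\eta>0$, and the parabolic ones prescribe the initial temperature. The examples of \cite{A,AR,DR,DRV} show that the logarithm cannot be removed, and the above estimates are called optimal in that sense. As far as we know, the actual rate has not been determined for either equation.

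We determine it here, for obstacles bounded in $C^s$ with any $s>1$, in any dimension.
\begin{enumerate}
\item For a fixed obstacle the rate is $|\log\eps|^{-s}$ for both equations. The data may change sign, and no boundary condition is needed outside $\Gamma$. The answer to the second question of \cite{BD} is therefore negative.
\item A known non zero initial temperature does not ensure uniqueness, by an elementary example. However, even if the initial temperature is unknown, only finitely many obstacles of the class fit the data, and this finite set is recovered at the same rate. It has one element unless the temperature is analytic in time.
\item For a moving obstacle and a non negative temperature, the rate is again $|\log\eps|^{-s}$ up to time $T-C|\log\eps|^{-1}$, and it is exactly $|\log\eps|^{-s/2}$ at time $T$.
\end{enumerate}

The classical proofs carry the smallness of the difference $z$ of two temperatures to the obstacles along a cone, and then use the maximum principle. Each of these steps loses a power. We argue in the opposite direction. If the obstacles differ by $r^s$, a weighted maximum argument gives a point, at distance at least $cr$ from them, away from which $z$ grows at most polynomially. From there we move inside $\Omega$ through balls that are much larger than their distance to the obstacles. This distance doubles at each step, and $\log(1/|z|)$ is multiplied by $2$ up to a summable error. We end at an interior point where $|z|\geq e^{-C/r}$.

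Several tools are borrowed. We use the Carleman estimate of Fursikov and Imanuvilov \cite{FI}, the boundary doubling inequality of \cite{AE}, as in \cite{ABRV}, and an elliptic version of the transmutation of Ervedoza and Zuazua \cite{EZ}. Our lower bound starts from the rotated oscillating cavities of \cite{AR}, and replaces symmetry by a complex rotation. For the linear Cauchy problem in a known domain, almost sharp logarithmic rates are due to Phung \cite{P} and Bourgeois \cite{B}.

The plan is the following. Section 2 states the problem and the results. Section 3 deals with propagation of smallness. In section 4 we compare two obstacles locally and deduce the stability estimates. The examples of instability are built in section 5.

\section{The inverse problem and some uniqueness and stability results}
\subsection{Statement of the problem}
Let $D$ be a bounded Lipschitz domain with connected boundary, and let $\Gamma\subset\partial D$ be open and non empty. An \emph{obstacle} is a non empty Lipschitz open set $O\Subset D$ such that $\Omega=D\setminus\overline O$ is connected.

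For $X=(x,t)$ we set $|X|=|x|+|t|^{1/2}$ and $Q_\rho(Y)=\{X:\ |X-Y|<\rho,\ t\leq t_Y\}$, where $t_Y$ is the time of $Y$. We fix $s>1$ and put $\alpha=\min(s-1,1/2)$. By $C^s$ we mean the parabolic H\"older space, in which $t$ counts twice, the last H\"older exponent being $1$ if $s$ is an integer. A function of norm at most $M$ thus differs by at most $CM|X-Y|^s$ from its Taylor polynomial at $Y$ of parabolic degree less than $s$.

Given $r_0,M>0$, the class $\K$ consists of the families of obstacles $O(t)$, $0\leq t\leq T$, with the following two properties. First, $\dist(O(t),\partial D)\geq r_0$. Second, for each $p\in\partial O(t_0)$ there are orthonormal coordinates and a function $\gamma$, with $\|\gamma\|_{C^s(\R^{d-1}\times\R)}\leq M$, such that
\[O(t)\cap B(p,r_0)=\{x_d<\gamma(x',t)\}\cap B(p,r_0)\qquad\text{for }|t-t_0|<r_0^2 .\]
The obstacle is \emph{fixed} if it does not depend on $t$. We choose once and for all a ball $\omega\Subset\{x\in D:\dist(x,\partial D)<r_0\}$.

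A \emph{temperature} for $O$ is a real function $u\in L^2(0,T;H^1(D))\cap C^0(D\times(0,T))$ such that
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
\partial_tu-\Delta u=0&\text{for }x\in\Omega(t),\\
u=0&\text{for }x\in\overline{O(t)}.
\end{array}\right.
\end{equation}
No condition is imposed at $t=0$ or on $\partial D$. We write $\|u\|$ for the norm in $L^2(0,T;H^1(D))$. Given two obstacles $O_1,O_2$ with temperatures $u_1,u_2$, we set $z=u_1-u_2$ and
\[\eps=\|z\|_{L^2(\Gamma\times(0,T))}+\|\partial_\nu z\|_{L^2(0,T;H^{-1/2}(\Gamma))},\qquad L=\log(2+1/\eps).\]
We denote by $\delta(t)$ the Hausdorff distance between $\partial O_1(t)$ and $\partial O_2(t)$, and write $\delta$ when the obstacles are fixed.

\subsection{Unknown or non zero initial condition}
Knowing the initial temperature is not enough for uniqueness. The function $u=e^{-t}|x|^{1-d/2}J_{d/2-1}(|x|)$ solves the heat equation and vanishes on every sphere centered at $0$ whose radius is a zero of the Bessel function. If $D$ is a large ball, as many concentric obstacles as we wish are compatible with the same initial temperature and the same Cauchy data. (The squares of \cite[section 2.3]{BD} can serve the same purpose.) Analyticity in time is an essential feature of such examples.

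\begin{theorem}\label{unique}
Let $O_1\neq O_2$ be fixed Lipschitz obstacles whose temperatures have the same Cauchy data on $\Gamma\times(0,T)$. Then $u_j(x,\cdot)$ is real analytic on $(0,T)$ for every $x\in\Omega_j$, $j=1,2$.
\end{theorem}
\begin{proof}
By Holmgren's theorem, $u_1=u_2$ in the component $G$ of $\Omega_1\cap\Omega_2$ adjacent to $\partial D$. After exchanging the indices if necessary, $R=\Omega_2\setminus\overline G$ is not empty. The function $u_2$ is continuous and vanishes on $\partial R$, so it belongs to $L^2(0,T;H^1_0(R))$. In $R$ it is therefore a trajectory of the Dirichlet heat semigroup, and it is analytic in time.

Let $I\subset(0,T)$ be a compact interval, and let $a_l(x)$ be the Chebyshev coefficients of $u_2(x,\cdot)$ on $I$. By Bernstein's theorem, $|a_l|\leq Cq^l$ on a ball of $R$, with $q<1$. Let $\Omega'\Subset\Omega_2$ be a domain containing this ball. The functions $u_2(\cdot,t)$, $t\in I$, have uniformly bounded holomorphic extensions to a complex neighbourhood of $\overline{\Omega'}$, and hence so do the $a_l$. The two constants theorem gives $|a_l|\leq Cq^{\theta l}$ in $\Omega'$ for some $\theta>0$. Thus $u_2(x,\cdot)$ is analytic on $I$ for $x\in\Omega'$. The same argument, started from a ball of $G$, applies to $u_1$.
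\end{proof}

\begin{remark}\label{switch}
A non zero temperature with zero initial value, extended by zero to $t<0$, is not analytic in time, so we recover the classical uniqueness theorem. Uniqueness also holds, whatever the initial values, if the temperature on $\partial D$ vanishes on some interval $(0,t_0)$ but not on $(0,T)$. Indeed, an analytic $u_1$ would then remain a trajectory of the Dirichlet semigroup of $\Omega_1$ after $t_0$. Switching arguments of this kind are used in \cite{ADFY}.
\end{remark}

\subsection{Fixed obstacles}
Unless otherwise stated, the constants in the next two theorems depend only on $D,\Gamma,T,s,r_0,M$ and on a number $\kappa>0$.

\begin{theorem}\label{fixed}
There exist $\delta_0,C>0$ with the following property. Let $O_1,O_2\in\K$ be fixed obstacles whose temperatures satisfy $\|u_1\|,\|u_2\|\leq1$ and $\|u_1\|_{L^2(D\times(0,T))}\geq\kappa$. If $\delta\leq\delta_0$, then
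\begin{equation}\label{rate}
\delta\leq C\,L^{-s}.
\end{equation}
The condition $\delta\leq\delta_0$ is not needed if both temperatures have zero initial value, or if both are independent of time.
\end{theorem}

The last case is the inverse obstacle problem for the Laplace equation.

\begin{corollary}\label{finite}
Let $O_1\in\K$ be fixed, with a temperature $u_1\neq0$ such that $\|u_1\|\leq1$. Let $\mathcal F$ be the set of fixed obstacles of $\K$ that have a temperature of norm at most $1$ with the same Cauchy data. Then $\mathcal F$ is finite, and $\mathcal F=\{O_1\}$ unless $u_1$ is analytic in time at every point of $\Omega_1$. Every fixed $O_2\in\K$ with $\|u_2\|\leq1$ has its boundary within Hausdorff distance $CL^{-s}$ of that of an element of $\mathcal F$. Here $C$ may also depend on $u_1$.
\end{corollary}

\subsection{Moving obstacles}
\begin{theorem}\label{moving}
Let $0<T_0<T_1<T$. There exists $C$, depending also on $T_0$ and $T_1$, with the following property. Let $O_1,O_2\in\K$ have non negative temperatures with $\|u_1\|,\|u_2\|\leq1$ and $\|u_1\|_{L^2(D\times(0,T_0))}\geq\kappa$. Then
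\[\delta(t)\leq C\,L^{-s}\quad\text{for }T_1\leq t\leq T-C/L,\qquad\quad
\delta(t)\leq C\,L^{-s/2}\quad\text{for }T_1\leq t\leq T .\]
\end{theorem}

\subsection{Optimality}
An \emph{input} is a function $\Phi\in H^1(D\times(0,T))$ with $\Phi(\cdot,0)=0$. For each smooth obstacle it generates the temperature that has zero initial value and equals $\Phi$ on $\partial D$.

\begin{theorem}\label{optimal}
Let $O$ be any fixed obstacle with real analytic boundary. There exist $r_0,M,c,C>0$ such that the following holds.
\begin{enumerate}
\item[(i)] For every large integer $N$ there are fixed obstacles $O_1,O_2\in\K$, within distance $CN^{-s}$ of $O$, such that
\[\delta\geq cN^{-s},\qquad \eps\leq Ce^{-cN}\|\Phi\|_{H^1}\quad\text{for every input }\Phi .\]
The same bound holds for the time independent temperatures with boundary value $\Phi\in H^1(D)$.
\item[(ii)] For every small $\tau>0$ there is a moving obstacle $O_2\in\K$ such that, with $O_1=O$,
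\[\delta(t)=\tau^{s/2}\ \text{ on }[T-\tau/2,T],\qquad\eps\leq Ce^{-c/\tau}\|\Phi\|_{L^\infty}\quad\text{for every bounded input }\Phi.\]
\end{enumerate}
\end{theorem}

Fix an input with non zero trace on $\partial D$. In case (ii), take this trace non negative and not identically zero before $T_0$. The energy estimate bounds $\|u_j\|$ from above, and the inequality $\|u\|^2_{L^2(\partial D)}\leq C\|u\|_{L^2(D)}\|u\|_{H^1(D)}$ bounds the $L^2$ norms from below, uniformly in $N$ and $\tau$. After multiplication by a constant, the examples thus satisfy the assumptions of theorems \ref{fixed} and \ref{moving}. Hence the two rates and the length of the final window are sharp up to constant factors.

\section{Some estimates of propagation of smallness}
In this section the space dimension is denoted by $n$, because we will also need $n=d+1$. Solutions of the heat equation are called caloric.

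\subsection{A three cylinder inequality with close radii}
We use the following form of the Carleman estimate of \cite{FI}; see \cite[lemma 1.3]{FG} for the dependence on the time interval. There are a smooth, positive, increasing function $\varphi$ on $[1/2,1]$, which we normalize by $\varphi'(1)=1$, and a constant $C_0\geq2$ such that
\begin{equation}\label{carleman}
\iint e^{-2\la\vartheta(t)\varphi(|x|)}v^2\leq C_0\iint e^{-2\la\vartheta(t)\varphi(|x|)}(\partial_tv-\Delta v)^2,\qquad \vartheta(t)=\frac{\tau^2}{\tau^2-t^2}.
\end{equation}
This holds for $0<\tau\leq1$, $\la\geq C_0/\tau$ and smooth $v$ on $\R^n\times[-\tau,\tau]$ supported in $\{1/2<|x|<1\}$.

\begin{lemma}\label{three}
There exist $\sigma_*,C>0$, depending only on $n$, with the following property. Let $0<\sigma\leq\sigma_*$ and $0<\tau\leq1$, and let $z$ be caloric with $|z|\leq1$ in $B_1\times(-2\tau,\tau)$. If $|z(x,0)|\geq e^{-\ell}$ for some $|x|\leq1-\sigma$, then
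\[\sup_{B_{1-2\sigma}\times(-2\tau,\tau)}|z|\geq\exp\Big(-2(1+C\sigma)\ell-\frac C\tau-C\log\frac1\sigma\Big).\]
\end{lemma}
\begin{proof}
Write $e^{-2N}$ for the supremum, which is positive by analyticity in $x$. We may assume that $|x|\geq1-2\sigma$. Take a radial cut-off function $\chi$, equal to $1$ for radii in $[1-2\sigma-\sigma^2,1-2\sigma^2]$ and supported in $[1-2\sigma-2\sigma^2,1-\sigma^2]$, and apply (\ref{carleman}) to $v=\chi z$. By the interior gradient estimate and $\vartheta\geq1$, the right-hand side is at most
\[(\la/\sigma)^C\big(e^{-4N}e^{-2\la\varphi(1-2\sigma-2\sigma^2)}+e^{-2\la\varphi(1-2\sigma^2)}\big).\]
On $Q_{\sigma^2/\la}((x,0))$ we have $\chi=1$ and $\la\vartheta\varphi\leq\la\varphi(1-\sigma)+C$. The mean value inequality on this set and Taylor's formula for $\varphi$ give
\[e^{-\ell}\leq(\la/\sigma)^Ce^{C\la\sigma^2}\big(e^{-2N+\la\sigma}+e^{-\la\sigma}\big)\qquad\text{for }\la\geq C_0/\tau .\]
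If $N<C_0\sigma/\tau$ there is nothing to prove. Otherwise we take $\la=N/\sigma$ and find
\[(1-C\sigma)N\leq\ell+C\log(N/\sigma^2)+1.\]
Since $\log N\leq\sigma N+\log(1/\sigma)$, the result follows for small $\sigma_*$.
\end{proof}

\subsection{From the data to the interior}
We recall some elementary geometric consequences of the uniform $C^{1+\alpha}$ bounds (compare \cite{ABRV,V}).
\begin{itemize}
\item The class $\K$ is compact for the distance $\sup_t\delta(t)$.
\item A point of $\Omega(t)$ at distance at least $a$ from $\partial\Omega(t)$ can be joined to $\omega$ by a path of bounded length that stays at distance at least $c(a)>0$ from $\partial\Omega(t)$.
\item Where $\delta(t)$ is small, the tangent planes of the two boundaries are close. In charts of a fixed smaller size, both obstacles are then subgraphs, in the same coordinates, of functions $\gamma_1,\gamma_2$ with $\|\gamma_j\|_{C^s}\leq C$ and $|\gamma_1-\gamma_2|\leq C\delta(t)$.
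\end{itemize}

\begin{lemma}\label{interior}
Let $t_*,a>0$. There exist $C,\theta,\delta_1>0$ such that, if $O_1,O_2\in\K$, $\|u_j\|\leq1$ and $\eps\leq1$, then
\[|z(x,t)|\leq Ce^{C/(T-t)}\eps^\theta\qquad\text{for }t_*\leq t<T,\ x\in\omega .\]
If $\delta(t)\leq\delta_1$, the same holds at every $x\in\Omega_1(t)$ with $\dist(x,\partial\Omega_1(t))\geq a$.
\end{lemma}
\begin{proof}
Extend $z$ by zero outside $D$. In a small ball $B$ centered on $\Gamma$, the distribution $(\partial_t-\Delta)z$ is the sum of a single and a double layer whose densities are the Cauchy data. In $B$ it therefore coincides with some $F$ of norm at most $C\eps$ in $L^2(0,T;H^{-2}(\R^d))$. The solution $W$ of $(\partial_t-\Delta)W=F$ in $\R^d$ with zero initial value satisfies $\|W\|_{L^2}\leq C\eps$.

The function $z-W$ is caloric and bounded in $L^2(B\times(0,T))$, and its $L^2$ norm over $(B\setminus\overline D)\times(0,T)$ is at most $C\eps$. For $t\geq t_*/2$ these bounds become interior pointwise bounds. We apply lemma \ref{three} a bounded number of times, with $\sigma=\sigma_*$ and with time windows equal to a small fixed multiple of $T-t$. We apply it first to $z-W$, along a chain of balls that enters $D$, and then to $z$, along a chain that leads to $x$. The windows are so short that neither obstacle meets the chain. Each step raises the bound to a fixed positive power and multiplies it by $Ce^{C/(T-t)}$.
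\end{proof}

\subsection{From the obstacle to the interior}
\begin{lemma}\label{chain}
Let $K,k,R>0$. There exist $c,C>0$ with the following property. Let $0<r\leq c$, $0<\tau\leq1$ and $A\geq1$, and let $z$ be caloric in
\[\mathcal P=\{X:\ |X|<R,\ t<\tau,\ x_n>K|X|^{1+\alpha}\}.\]
Assume that $|z(re_n,0)|=1$ and that $|z(X)|\leq e^A(1+|X|/r)^k$ in $\mathcal P$. Then there is $X^*\in\mathcal P$ such that
\[x_n^*\geq K|X^*|^{1+\alpha}+c,\qquad|z(X^*)|\geq\exp\big(-C(A/r+1/\tau)\big).\]
\end{lemma}
\begin{proof}
Let $\beta=\alpha/4$, and let $y_*>0$ be a small constant. The constants $c,C$ in (\ref{sums}) and (\ref{size}) do not depend on $y_*$. For $r\leq y_*$, put $y_0=r$ and
\[\rho_j=y_j-y_j^{1+\beta},\qquad y_{j+1}=y_j+\rho_j,\]
\[\sigma_j=\sigma_*\max(2^{-j},y_j)^\beta,\qquad a_j=\rho_j/\sigma_j,\qquad\tau_j=\min(a_j^2,\tau y_j^\beta).\]
We stop at the first index $J$ with $y_J>y_*$. Since $y_{j+1}=2y_j(1-y_j^\beta/2)\geq\frac32y_j$, we have
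\begin{equation}\label{sums}
\sum_{j<J}y_j^\beta\leq Cy_*^\beta,\qquad c\,2^jr\leq y_j\leq2^jr,\qquad\sum_{j<J}\sigma_j\leq C,\qquad a_j\leq C\min(y_j^{1-\beta},4^jr).
\end{equation}

We construct points $X_j=(x^j,t_j)$ with $x^j_n\geq y_j$, starting from $X_0=(re_n,0)$. Given $X_j$ with $j<J$, consider the cylinder
\[E_j=B\big(x^j+(a_j-\rho_j)e_n,\,a_j\big)\times(t_j-2\tau_j,t_j+\tau_j).\]
The next point will be chosen in $E_j$. By (\ref{sums}), every $X\in E_j$ therefore satisfies
\begin{equation}\label{size}
|X|\leq C\min(y_j^{1-\beta},4^jr),\qquad t\leq C\tau y_*^\beta,\qquad x_n>y_j-\rho_j=y_j^{1+\beta}.
\end{equation}
As $(1-\beta)(1+\alpha)>1+\beta$, we can fix $y_*$ so small that $K|X|^{1+\alpha}\leq y_j^{1+\beta}\leq y_*/2$ on $E_j$ and $E_j\subset\mathcal P$. Moreover $\log|z|\leq A+C(j+1)$ in $E_j$.

The point $x^j$ is at distance $(1-\sigma_j)a_j$ from the center of the ball. We apply lemma \ref{three}, rescaled by $a_j$, and take for $X_{j+1}$ a point of the inner cylinder where $|z|$ is at least half of its supremum there. Then $x_n^{j+1}\geq x_n^j+\rho_j\geq y_{j+1}$. We have $\log(1/\sigma_j)\leq C(j+1)$ and $a_j^2/\tau_j\leq1+Cy_j^{2-3\beta}/\tau$. The numbers $\ell_j=\max(0,-\log|z(X_j)|)$ thus satisfy $\ell_0=0$ and
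\[\ell_{j+1}\leq2(1+C\sigma_j)\ell_j+C(A+j)+Cy_j^{2-3\beta}/\tau .\]
By (\ref{sums}), the product of the factors $1+C\sigma_j$ is bounded, and $2^{J-j}\leq C/y_j$. Hence
\[\ell_J\leq\frac Cr\sum_{j<J}2^{-j}(A+j)+\frac C\tau\sum_{j<J}y_j^{1-3\beta}\leq C\Big(\frac Ar+\frac1\tau\Big).\]
We take $X^*=X_J$ and $c=y_*/2$.
\end{proof}

\section{The stability estimates}
\subsection{A local comparison of two obstacles}
We need two classical boundary estimates \cite{L}, at scales $\rho\leq1$.

First, let $\gamma$ be bounded in $C^{1+\alpha}$. Let $v$ be continuous in $Q_\rho(Y)$, caloric above the graph of $\gamma$ and zero below it. Then $v$ is $C^{1+\alpha}$ up to the graph in $Q_{\rho/2}(Y)$, with a scale invariant bound in terms of $\sup|v|$. In particular,
\begin{equation}\label{lip}
|v(Y)|\leq C\,\frac{(y_n-\gamma(y',t_Y))_+}{\rho}\,\sup_{Q_\rho(Y)}|v| .
\end{equation}
Second, let $G$ be the region above a graph $S$ that is Lipschitz for the parabolic distance. Let $Y\in S$, and let $v$ be caloric in $G\cap Q_\rho(Y)$ and continuous up to $S$. Then, for some $\mu>0$,
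\begin{equation}\label{barrier}
v(Y+\sigma\rho e_n)\leq\sup_{S\cap Q_\rho(Y)}v+C\sigma^\mu\sup_{G\cap Q_\rho(Y)}|v|,\qquad0<\sigma<1 .
\end{equation}

Now let $0<\tau\leq1$ and $\Cy=B_1\times(-1,\tau)$. For $j=1,2$, let $\gamma_j(x',t)$ satisfy $\|\gamma_j\|_{C^s}\leq K$, with $\gamma_1(0)=0$. Let $u_j$ be continuous in $\Cy$, caloric above the graph of $\gamma_j$ and zero below it, with $|u_j|\leq1$. We assume that, for every point $P$ of the graph of $\gamma_j$ in $Q_{1/2}(0)$ and every $0<\rho\leq1/4$,
\begin{equation}\label{doubling}
\sup_{Q_\rho(P)}|u_j|\geq\frac{\rho^K}K,\qquad
|u_j(X)|\leq K\Big(1+\frac{|X-P|}\rho\Big)^K\sup_{Q_\rho(P)}|u_j|\quad\text{for }X\in\Cy .
\end{equation}
We put $h=\gamma_2-\gamma_1$ and $z=u_1-u_2$. We denote by $S$ the graph of $\max(\gamma_1,\gamma_2)$ and by $G$ the region above it. The \emph{height} of a point is $x_n-\max(\gamma_1,\gamma_2)(x',t)$.

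\begin{proposition}\label{local}
There exist $c,C>0$, depending only on $n,s,K$, with the following property. If $\sup|h|\leq c$ and $h(0)\neq0$, there is a point $X^*$ of height at least $c$, with $|X^*|\leq1/2$ and $t^*\leq3\tau/4$, such that
\[|z(X^*)|\geq\exp\Big(-C\big(|h(0)|^{-1/s}+\tau^{-1}\big)\Big).\]
\end{proposition}
\begin{proof}
\emph{Step 1: choice of a scale.} Let $P'$ maximize $|h(Y)|^{1/s}-|Y|$ among the points $Y=(y',t)$ with $|Y|\leq1/2$ and $t\leq0$. Set $r=|h(P')|^{1/s}$. Then $r\geq|h(0)|^{1/s}+|P'|$, and $r$ is as small as we wish if $c$ is small.

By maximality, $|h|\leq(2r)^s$ in $Q_r(P')$. The Taylor polynomial of $h$ at $P'$ is then $O(r^s)$ on this set, so its coefficients of parabolic degree $l$ are $O(r^{s-l})$. This gives the first of the bounds
\begin{equation}\label{hbound}
|h(Y)|\leq C(r+|Y-P'|)^s,\qquad|\nabla h(Y)|\leq C(r+|Y-P'|)^{s-1},
\end{equation}
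for positive times as well. The second follows from the first by the same argument at $Y$. We also get $|h-h(P')|\leq r^s/2$ within distance $4c_1r$ of $P'$, for some $0<c_1<1$.

From now on the two indices play the same role, so we may assume that $h(P')>0$. Let $P$ be the point of the graph of $\gamma_1$ above $P'$. We have $|P|\leq Cr$. Put
\[\varrho(X)=r+|X-P|,\qquad m=\sup_{Q_{c_1r}(P)}|u_1|,\qquad b=m\,r^{s-1}.\]
By (\ref{doubling}),
\begin{equation}\label{u1}
|u_1|\leq C(\varrho/r)^Km\quad\text{in }\Cy,\qquad b\geq c\,r^{K+s-1}.
\end{equation}

\emph{Step 2: a piece of $S$ where $z$ has size $b$.} For small $r$, there is a point $P_1$ of the graph of $\gamma_1$ in $Q_{c_1r}(P)$ with $|\nabla u_1(P_1)|\geq cm/r$. To see this, take a sequence of counterexamples with $r\to0$ and $c\to0$, rescale by $c_1r$ around $P$ and divide by $m$. By (\ref{u1}) and the $C^{1+\alpha}$ estimate, a subsequence converges to a caloric function in a half-space, whose modulus has supremum $1$ in $Q_1(0)$. Its Cauchy data vanish on the part of the boundary hyperplane lying in $Q_1(0)$. This contradicts Holmgren's theorem.

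The gradient at $P_1$ is normal to the graph. By the $C^{1+\alpha}$ estimate, one of the two functions $\pm\partial_nu_1$ is therefore at least $cm/r$ above the graph in $Q_{4c_2r}(P_1)$, for some $0<c_2<c_1/4$. In this set $r^s/2\leq h\leq2r^s$, and $r^s$ is much smaller than $r$. Let $P_2\in S$ be the point above $P_1$. Integrating in $x_n$ between the two graphs, we obtain, with a constant sign,
\begin{equation}\label{sign}
\pm z=\pm u_1\geq c_3b\qquad\text{on }S\cap Q_{c_2r}(P_2).
\end{equation}

\emph{Step 3: a weighted maximum.} Let $\Cy'=\Cy$ if $\tau\geq2r^{3/2}$, and $\Cy'=\Cy\cap\{t\leq0\}$ otherwise. Set
\[k=4(K+s),\qquad w=(r/\varrho)^k,\qquad Z=\sup_{\Cy'}w|z| .\]
Where $\varrho\geq r^{3/4}$, (\ref{u1}) gives $w|z|\leq2r^{K+s}\leq b$.

Let $X\in\Cy'\setminus G$ with $\varrho=\varrho(X)\leq2r^{3/4}$. By (\ref{hbound}), $X$ lies at most $C\varrho^s$ above each graph. We apply (\ref{lip}) to $u_1$ and $u_2$ in $Q_{\varrho/4}(X)\subset\Cy'$, where $w$ is comparable to $w(X)$. Using $|u_2|\leq|u_1|+Z/w$ and (\ref{u1}), we get
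\[w|z|(X)\leq C\varrho^{s-1}\big(w(X)(\varrho/r)^Km+Z\big)\leq Cb+Cr^{3(s-1)/4}Z .\]
This holds in particular on $S$. Next we use (\ref{barrier}) for $z$ and $-z$ at the scale $\varrho/4$. We obtain constants $\sigma,C_1>0$ such that, for small $r$,
\begin{equation}\label{layer}
w|z|\leq C_1b+Z/4
\end{equation}
at all points of $\Cy'$ whose height is at most $\sigma\varrho$, and at all those where $\varrho\geq r^{3/4}$.

If $Z>4C_1b$, choose $X_0\in\Cy'$ with $w|z|(X_0)>Z/2$. This point violates (\ref{layer}). If $Z\leq4C_1b$, then $|z|\leq Cb$ in $Q_{c_2r}(P_2)$. In that case (\ref{sign}) and (\ref{barrier}), applied to $\mp z$, give $|z(X_0)|\geq c_3b/2$ at $X_0=P_2+\sigma'c_2re_n$, for a small constant $\sigma'$.

In both cases $\varrho_0=\varrho(X_0)$ lies in $[r,r^{3/4}]$, the height of $X_0$ is at least $c\varrho_0$, and $w|z|(X_0)\geq c\max(Z,b)$. Consequently
\begin{equation}\label{growth}
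|z(X_0)|\geq cr^{K+s},\qquad|z(X)|\leq C\Big(1+\frac{|X-X_0|}{\varrho_0}\Big)^k|z(X_0)|\quad\text{for }X\in\Cy' .
\end{equation}
The time $t_0$ of $X_0$ is at most $\varrho_0^2\leq r^{3/2}$. By the definition of $\Cy'$, it follows that $t_0\leq\tau/2$.

\emph{Step 4: propagation.} Let $e$ be the upward spatial unit normal to the graph of $\gamma_1$ below $X_0$. By (\ref{hbound}), the slopes of the two graphs differ there by at most $C\varrho_0^\alpha$. We use Taylor's formula and the inequality $\varrho_0^\alpha\xi\leq\varrho_0^{1+\alpha}+\xi^{1+\alpha}$. For small $r$, they show that $G$ contains all points of $\Cy$ such that
\[(x-x_0)\cdot e>-2c_4\varrho_0+C|X-X_0|^{1+\alpha}.\]
Move the origin to $X_0-c_4\varrho_0e$ and rotate $e$ to $e_n$. Then $G\cap\Cy$ contains a set $\mathcal P$ as in lemma \ref{chain}, with $R=1/4$, with $\tau/4$ in place of $\tau$, and with a larger constant in place of $K$. We apply that lemma to $z/z(X_0)$, with $c_4\varrho_0$ in place of $r$.

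If $\tau\geq2r^{3/2}$, then (\ref{growth}) allows $A=C$. Otherwise we use $|z|\leq2$ and the first bound of (\ref{growth}), which allow $A=C\log(1/r)$. In that case $A/r\leq Cr^{-3/2}\leq C/\tau$. In both cases we find a point $X^*$ in the required region with
\[|z(X^*)|\geq cr^{K+s}\exp\big(-C(1/r+1/\tau)\big).\]
Since $r\geq|h(0)|^{1/s}$, the proof is complete.
\end{proof}

\subsection{A compactness property}
\begin{lemma}\label{compact}
Every sequence of obstacles of $\K$ with temperatures of norm at most $1$ has a subsequence converging to an obstacle of $\K$ with a temperature of norm at most $1$. The temperatures converge locally uniformly and in $L^2(D\times(0,T))$.
\end{lemma}
\begin{proof}
The class $\K$ is compact. The modulus of a temperature is subcaloric, hence locally bounded in terms of its $L^2$ norm. The interior and boundary estimates then give local equicontinuity in $D\times(0,T)$, and (\ref{heat}) passes to the limit. Away from the lateral boundaries, the Aubin--Lions lemma gives convergence in $L^2$ up to $t=0$ and $t=T$. The remaining set has sections of small measure, so its contribution is uniformly small by the Sobolev inequality.
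\end{proof}

If $\eps\to0$ along a sequence of pairs, lemma \ref{interior} shows that the two limit temperatures agree in $\omega\times(0,T)$. By analyticity in $x$, they agree in the component of $\Omega_1(t)\cap\Omega_2(t)$ adjacent to $\partial D$. In particular they have the same Cauchy data.

\subsection{The case of fixed obstacles}
\begin{proof}[Proof of theorem \ref{fixed}]
We may assume that $\eps$ is small. Let $\eta\in C_0^\infty(0,T)$ be of Gevrey order $3/2$, and set
\[\mathcal T(t,y)=\sum_{l\geq0}\eta^{(l)}(t)\frac{y^{2l}}{(2l)!},\qquad U_j(x,y)=\int_0^Tu_j(x,t)\,\mathcal T(t,y)\,dt .\]
The series converges with all its derivatives, has compact support in $t$, and satisfies $\partial_y^2\mathcal T=\partial_t\mathcal T$. An integration by parts shows that $U_j$ is harmonic in $\Omega_j\times\R$. It is continuous and vanishes on $\overline{O_j}\times\R$.

A non zero temperature does not vanish identically in $\omega\times(0,T)$, and the functions $\eta$ are dense in $L^2(0,T)$. By lemma \ref{compact}, there are therefore $c>0$ and a finite list of such functions with the following property: for every admissible $u_1$, one of them gives $\|U_1(\cdot,0)\|_{L^2(\omega)}\geq2c$. We use that one. By lemma \ref{interior}, $\|U_2(\cdot,0)\|_{L^2(\omega)}\geq c$ for small $\eps$.

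We now use the doubling inequality of Adolfsson and Escauriaza \cite{AE}. Let $P$ be a boundary point of a $C^{1+\alpha}$ domain. Let $U$ be harmonic in the part of the domain lying in $B(P,R)$, zero on the boundary of the domain, and extended by zero. Then
\[\int_{B(P,2\rho)}U^2\leq K'\int_{B(P,\rho)}U^2\qquad\text{for }\rho\leq R' .\]
Here $R'$ depends only on $R$ and the $C^{1+\alpha}$ constants, and $K'$ depends in addition on an upper bound for $\int_{B(P,R)}U^2/\int_{B(P,R')}U^2$. For $U_j$ and $P\in\partial O_j\times[-1,1]$, this ratio is uniformly bounded, by the three sphere inequality along a chain of balls leading to $\omega\times\{0\}$. Iterating the doubling inequality, and using the subharmonicity of $|U_j|$, we obtain (\ref{doubling}) with a uniform constant.

Let $p\in\partial O_1$, and suppose that $\delta\leq\delta_0$ with $\delta_0$ small. We regard $U_1,U_2$ as stationary caloric functions in dimension $n=d+1$. After a fixed rescaling and normalization, proposition \ref{local} applies in a common chart at $(p,0)$, with $\tau=1$. At the point $X^*$, lemma \ref{interior} gives $|U_1-U_2|\leq C\eps^\theta$. Hence either $h(0)=0$ or $L\leq C|h(0)|^{-1/s}$. In both cases $\dist(p,\partial O_2)\leq CL^{-s}$. Exchanging the two obstacles gives (\ref{rate}).

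It remains to show that $\delta\leq\delta_0$ for small $\eps$ in the two special cases. Otherwise lemma \ref{compact} yields distinct obstacles whose temperatures have the same Cauchy data, with $u_1\neq0$. For zero initial values we extend the temperatures by zero and pass to the limit on $(-1,T)$. This contradicts remark \ref{switch}. In the stationary case, the maximum principle in the set $R$ of the proof of theorem \ref{unique} shows that one of the temperatures vanishes in $R$. By analyticity both vanish identically, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of corollary \ref{finite}]
All the temperatures associated with $\mathcal F$ agree with $u_1$ in $\omega\times(0,T)$. Theorem \ref{fixed} applies to them with $\kappa=\|u_1\|_{L^2(\omega\times(0,T))}>0$. Distinct elements of $\mathcal F$ are therefore more than $\delta_0$ apart, and $\mathcal F$ is finite because $\K$ is compact. The uniqueness statement is theorem \ref{unique}. By lemma \ref{compact}, if $\eps$ is small enough then $O_2$ is within $\delta_0$ of an element of $\mathcal F$. We apply (\ref{rate}) to that pair.
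\end{proof}

\subsection{The case of moving obstacles}
\begin{proof}[Proof of theorem \ref{moving}]
Consider a limit of admissible pairs along which $\eps\to0$. The limit temperatures are non negative and agree in $\omega\times(0,T)$, and they are positive at some point of $\omega\times(0,T_0)$. By the strong maximum principle, $u_j>0$ in $\Omega_j(t)$ for $T_0\leq t<T$.

Suppose that $O_1(t)\neq O_2(t)$ at such a time. The component of $\Omega_1(t)\cap\Omega_2(t)$ adjacent to $\partial D$ then has a boundary point lying in one of the sets $\Omega_j(t)$ and on the boundary of the other obstacle. At that point $u_1=u_2=0$, which is impossible.

It follows that $\sup_{[T_0,T]}\delta\to0$ as $\eps\to0$, uniformly over admissible pairs. It also follows that, for small $\eps$, both temperatures are at least $c$ at some point of $\omega\times(c,T_0)$. We combine the Harnack inequality, the boundary point lemma in $C^{1+\alpha}$ domains \cite{KK} and (\ref{lip}). Near the obstacles, and for $t\geq(T_0+T_1)/2$, they give
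\[c\,\dist(x,O_j(t))\leq u_j(x,t)\leq C\dist(x,O_j(t)).\]
This implies (\ref{doubling}).

Let $T_1\leq t<T$. We apply proposition \ref{local} at each point of $\partial O_1(t)$ and of $\partial O_2(t)$, with $\tau$ a small fixed multiple of $T-t$. Lemma \ref{interior} bounds $|z(X^*)|$ by $Ce^{C/(T-t)}\eps^\theta$. Therefore
\[L\leq C_2\Big(\delta(t)^{-1/s}+\frac1{T-t}\Big),\]
which gives $\delta(t)\leq CL^{-s}$ for $t\leq t_L=T-2C_2/L$.

Finally let $\rho=L^{-1/2}$. In a common chart, we have just shown that $|h|\leq C\rho^s$ in every set $Q_\rho(Y)$ with $t_Y=t_L$. The Taylor polynomial argument of step 1 above gives $|h|\leq C\rho^s$ within distance $C\rho$ of $Y$. This covers all times up to $T$, and proves the second estimate.
\end{proof}

\section{Some examples of instability}
We now prove theorem \ref{optimal}. In both examples $z$ vanishes on $\partial D$ and at $t=0$. Let $D'$ be a fixed neighbourhood of $\partial D$ in $D$ that stays away from the obstacles. The Caccioppoli inequality and maximal $L^2$ regularity, applied to a cut-off of $z$, give
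\begin{equation}\label{flux}
\eps\leq C\|z\|_{L^2(D'\times(0,T))}.
\end{equation}
The same bound holds in the stationary case.

\subsection{Fixed obstacles}
Choose real analytic coordinates $(\phi,\xi,\zeta)\in(\R/2\pi\mathbb Z)\times(-1,1)^{d-2}\times(-1,1)$ on a tube compactly contained in $D$, in which $O$ is given by $\zeta<0$. For $d=2$, take normal coordinates along a component of $\partial O$. For $d\geq3$, take cylindrical coordinates around a small circle in a chart that flattens $\partial O$. We may assume that $D'$ does not meet the tube and, after a cut-off, that $\Phi$ vanishes outside $D'$.

Let $\chi(\xi)$ be a smooth function of compact support with $\chi(0)=1$ (if $d=2$, take $\chi=1$). For $\theta\in\R$, let $O^\theta$ coincide with $O$ outside the tube and be given inside it by
\[\zeta<N^{-s}\chi(\xi)\cos N(\phi-\theta).\]
These obstacles are bounded in $C^s$, uniformly in $N$. The pair $O_1=O^0$, $O_2=O^{\pi/N}$ satisfies $\delta\geq cN^{-s}$.

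Let $\chi_1(\xi,\zeta)$ be smooth, of compact support, and equal to $1$ near $\operatorname{supp}\chi\times\{0\}$. For large $N$, the diffeomorphism
\[F_\theta(\phi,\xi,\zeta)=(\phi+\theta\chi_1(\xi,\zeta),\xi,\zeta),\]
extended by the identity, maps $\Omega^0$ onto $\Omega^\theta$.

Write the temperature for $O^\theta$ as $\Phi+v$. Then $v$ solves the Dirichlet problem with zero initial value and source $f=\Delta\Phi-\partial_t\Phi\in L^2(0,T;H^{-1}(D))$. We extend $f$ by zero for $t>T$, take the Laplace transform on the line $\operatorname{Re}p=1$, and pull back by $F_\theta$. The resulting function $V_\theta(p)\in H^1_0(\Omega^0)$ satisfies
\begin{equation}\label{form}
\int_{\Omega^0}\big(A_\theta\nabla V_\theta\cdot\nabla\overline\psi+p\,J_\theta V_\theta\overline\psi\big)\,dx=\langle\hat f(p),\psi\rangle\qquad\text{for all }\psi\in H_0^1(\Omega^0).
\end{equation}
The coefficients $A_\theta$ and $J_\theta$ are defined on all of $D$ and do not depend on $N$. Since the coordinates are analytic in $\phi$, they extend holomorphically in $\theta$, with values in $L^\infty(D)$, to a disc $|\theta|<2c$. We choose $c$ so small that $|A_\theta-I|\leq1/2$ and $|J_\theta-1|\leq1/2$ on this disc.

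For $a,a'\geq0$ we have $|a+pa'|\geq(a+|p|a')/\sqrt2$. The form in (\ref{form}) is therefore coercive in modulus, uniformly in $N$, $p$ and $\theta$. Thus $V_\theta(p)$ is holomorphic in the disc, and $\|V_\theta(p)\|_{H^1}\leq C\|\hat f(p)\|_{H^{-1}}$.

For real $\theta$, the restriction of $V_\theta(p)$ to $D'$ depends only on $O^\theta$, so it has period $2\pi/N$. For large $N$ it then extends to a periodic holomorphic function on the strip $|\operatorname{Im}\theta|\leq c$, with the same bound. By a shift of contour, its Fourier coefficient of frequency $lN$ is at most $Ce^{-c|l|N}\|\hat f(p)\|_{H^{-1}}$. Hence
\[\|V_{\pi/N}(p)-V_0(p)\|_{H^1(D')}\leq Ce^{-cN}\|\hat f(p)\|_{H^{-1}} .\]
Plancherel's theorem and (\ref{flux}) give (i). For the Laplace equation we argue in the same way with $p=0$.

\subsection{Moving obstacles}
Let $\psi$ be a smooth non decreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,+\infty)$. Let $O_2(t)$ be obtained by moving $\partial O$ along its outward normal by $\tau^{s/2}\psi((t-T)/\tau)$. By parabolic scaling this family is bounded in $C^s$, uniformly in $\tau$. Moreover $\delta(t)=\tau^{s/2}$ for $t\geq T-\tau/2$.

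Put $4a=\dist(O,\partial D)$. For small $\tau$, the difference $z$ is caloric where $\dist(x,O)>a$. It is bounded by $2\|\Phi\|_{L^\infty}$, and it vanishes on $\partial D$ and for $t\leq T-\tau$. The maximum principle and the Gaussian bound for the heat kernel give $|z|\leq Ce^{-c/\tau}\|\Phi\|_{L^\infty}$ where $\dist(x,O)\geq2a$. Together with (\ref{flux}), this proves (ii). \qed

\section{Conclusion and perspectives}
For fixed obstacles of class $C^s$, the inverse obstacle problems for the heat and Laplace equations have the same modulus of continuity, up to constant factors. The difference observed numerically in \cite{BD} therefore does not reflect a different asymptotic rate. The initial condition only serves to choose among finitely many candidates. A loss specific to diffusion does appear when one asks for the present position of a moving obstacle, and it halves the exponent.

Our constants come in part from compactness arguments and are not explicit. We have not determined the rate for merely Lipschitz obstacles, nor for insulating ones. For moving obstacles, the sign condition is used to obtain uniqueness and the bounds (\ref{doubling}). It would be interesting to remove it when the initial temperature is zero.

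\begin{thebibliography}{99}
\bibitem{AE} V. Adolfsson and L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math., 50 (1997), 935--969.
\bibitem{A} G. Alessandrini, \emph{Examples of instability in inverse boundary-value problems}, Inverse Problems, 13 (1997), 887--897.
\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset and S. Vessella, \emph{Optimal stability for inverse elliptic boundary value problems with unknown boundaries}, Ann. Scuola Norm. Sup. Pisa, 29 (2000), 755--806.
\bibitem{AR} G. Alessandrini and L. Rondi, \emph{Optimal stability for the inverse problem of multiple cavities}, J. Differential Equations, 176 (2001), 356--386.
\bibitem{ADFY} J. Apraiz, A. Doubova, E. Fern\'andez-Cara and M. Yamamoto, \emph{Uniqueness in determining multidimensional domains with unknown initial data}, 2025.
\bibitem{B} L. Bourgeois, \emph{Quantification of the unique continuation property for the heat equation}, Math. Control Relat. Fields, 7 (2017), 347--367.
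\bibitem{BD} L. Bourgeois and J. Dard\'e, \emph{The ``exterior approach'' applied to the inverse obstacle problem for the heat equation}, arXiv:1609.05682 (2016).
\bibitem{CRV} B. Canuto, E. Rosset and S. Vessella, \emph{Quantitative estimates of unique continuation for parabolic equations and inverse initial-boundary value problems with unknown boundaries}, Trans. Amer. Math. Soc., 354 (2002), 491--535.
\bibitem{DR} M. Di Cristo and L. Rondi, \emph{Examples of exponential instability for inverse inclusion and scattering problems}, Inverse Problems, 19 (2003), 685--701.
\bibitem{DRV} M. Di Cristo, L. Rondi and S. Vessella, \emph{Stability properties of an inverse parabolic problem with unknown boundaries}, Ann. Mat. Pura Appl., 185 (2006), 223--255.
\bibitem{EZ} S. Ervedoza and E. Zuazua, \emph{Sharp observability estimates for heat equations}, Arch. Ration. Mech. Anal., 202 (2011), 975--1017.
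\bibitem{FG} E. Fern\'andez-Cara and S. Guerrero, \emph{Global Carleman inequalities for parabolic systems and applications to controllability}, SIAM J. Control Optim., 45 (2006).
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{KK} L. I. Kamynin and B. N. Khimchenko, \emph{The analogues of the Giraud theorem for a second order parabolic equation}, Siberian Math. J., 14 (1973).
\bibitem{L} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{P} K.-D. Phung, \emph{Remarques sur l'observabilit\'e pour l'\'equation de Laplace}, ESAIM Control Optim. Calc. Var., 9 (2003), 621--635.
\bibitem{V} S. Vessella, \emph{Quantitative estimates of unique continuation for parabolic equations, determination of unknown time-varying boundaries and optimal stability estimates}, Inverse Problems, 24 (2008), 023001.
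\end{thebibliography}
\end{document}
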